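\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\An}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\title{Parity-odd trace anomalies at and away from conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parity-odd trace anomaly of a general quantum field theory in even dimension $d$, coupled to a metric, flavor gauge fields and position-dependent couplings. Assuming diffeomorphism invariance and the existence of correlators on the round sphere, we prove that this anomaly is the contraction of the beta functions with a $(d+1)$-form read off from the sphere partition function. In four dimensions this gives an exact formula, $e=B^IC_I$, for the coefficient of the Pontryagin density. No Lagrangian, unitarity or discrete symmetry is needed. It follows that conformal theories have no parity-odd trace anomaly in any even dimension. Away from conformality $e$ can be real and irremovable, as we show in a solvable model. We also prove that conformal boundaries and defects of any dimension and codimension, if free of diffeomorphism anomalies, have no Weyl anomaly odd under parity along the defect.
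\end{abstract}

\section{Introduction}

Whether the trace of the energy-momentum tensor can violate parity has been debated for more than a decade. For a conformal theory in four dimensions, covariance and the Wess--Zumino conditions allow
\begin{equation}
T^\mu{}_\mu=aE+c\,\mathcal W^2+eP,\qquad
P=\tfrac12\,\epsilon^{\mu\nu\rho\sigma}R_{\mu\nu\alpha\beta}R_{\rho\sigma}{}^{\alpha\beta},
\end{equation}
where $E$ is the Euler density, $\mathcal W^2$ the square of the Weyl tensor and $P$ the Pontryagin density. Nakayama \cite{Nak1} proposed $e$ as a CP violating central charge. Bonora, Giaccari and Lima de Souza \cite{BGL} obtained $e=i/768\pi^2$ for a free Weyl fermion. They inferred that a chirality imbalance threatens unitarity, and left open how a real coefficient might arise.

That value has been defended \cite{Bon}, but most later calculations give zero \cite{BM,zero}. There are also more general arguments in four dimensions. The one in \cite{LQZ} covers theories whose symmetries are compatible with dimensional regularization. The on-shell bootstrap of \cite{KLO} excludes $P$ under an assumption on discrete symmetries. Closest to our subject, Corian\`o and Lionetti \cite{CL} exclude $P$ and its abelian gauge analogue in four-dimensional conformal theories, using Ward identities for three-point functions (they defer the details of the gravitational calculation). In two dimensions, a parity-odd anomaly on conformal manifolds was excluded in \cite{Gomis}, and Jensen \cite{Jensen} has excluded the two parity-odd anomalies of surface defects.

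The aim of this paper is to replace these vanishing statements by a formula, valid in every even dimension and whether or not the theory is conformal. For the Pontryagin coefficient it reads
\begin{equation}
e=B^IC_I ,
\end{equation}
where $B^I$ are the beta functions and $C_I$ is an integral over $S^4$ of the parity-odd part of $\langle O_I\,TT\rangle$. The same method removes all tangentially parity-odd anomalies of conformal defects, among them the six found for four-dimensional defects in \cite{Chalabi}.

Our tool is the Ward identity of a conformal Killing vector of the sphere. It underlies the Kazdan--Warner identities \cite{KW}, and was used in \cite{BPS} to study gradient flow in the parity-even sector. The idea that a special conformal transformation detects a total-derivative anomaly, in a correlator too small to have an odd part, appears for surface defects in \cite{Jensen}.

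In section \ref{s:2} we give the assumptions and state the formula, and in section \ref{s:3} we derive it. Section \ref{s:4} applies it to conformal theories, renormalizable theories and a solvable model. Section \ref{s:5} deals with boundaries and defects, and the last section with the scope of the results. Two appendices contain details of the calculations.

\section{The parity-odd trace anomaly in a general theory}\label{s:2}

We work in Euclidean signature and even dimension $d$, in the setting of the local renormalization group \cite{Osborn,Baume}. The functional $W=\log Z$ depends on a metric $g$, on a gauge field $A^\alpha$ for a compact flavor group $G$, and on finitely many scalar couplings $\lambda^I(x)$ on which $G$ acts. A Weyl transformation is
\begin{equation}\label{weyl}
\delta_\sigma g=2\sigma g,\qquad
\delta_\sigma\lambda^I=\sigma B^I(\lambda)+\dots,\qquad
\delta_\sigma A^\alpha=\sigma\rho^\alpha_I(\lambda)\,D\lambda^I .
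\end{equation}
As usual, $B^I$ includes the flavor rotation that removes a term proportional to $d\sigma$ from $\delta_\sigma A$. The dots stand for covariant terms with derivatives and no $\epsilon$ tensor, such as $\sigma R$ and $\Box\sigma$ in the variation of a squared mass. They are absent for dimensionless couplings.

We call a term \emph{odd} if it changes sign when the orientation is reversed at fixed sources. Our assumptions are the following.
\begin{itemize}
\item[(i)] $W$ is invariant under orientation preserving diffeomorphisms, and under $G$ up to the usual 't~Hooft anomaly.\footnote{Mixed anomalies are placed in the flavor current, so only $d=4k+2$ can obstruct (i). There a pure gravitational anomaly, and the non-covariant Weyl variation that accompanies it, depend on $g$ alone. The derivation still applies to all terms containing $A$ or a fluctuation of $\lambda$. These suffice for \eqref{main}, since no Pontryagin form has degree $4k+2$.}
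\item[(ii)] $\delta_\sigma W=\int\sigma\An$, where $\An$ is a local, diffeomorphism covariant density. Its odd part $\An^-$ has at most $d$ derivatives, $A$ counting as one. In a renormalizable theory this is power counting.
\item[(iii)] Around the unit round sphere, with $A=0$ and constant $\lambda$, the functional $W$ has a formal Taylor expansion whose coefficients are distributions. In other words, the renormalized correlators exist on the sphere, contact terms included.
\end{itemize}

The form of $\An^-$ follows from the counting argument of Gilkey \cite{Gilkey}. In normal coordinates at a point, $\An^-$ is a polynomial in
\[
\lambda_{,c_1\dots c_k}\ (k\ge1),\qquad A_{a,c_1\dots c_k}\ (k\ge0),\qquad g_{ab,c_1\dots c_k}\ (k\ge2).
\]
By Weyl's theorem on orthogonal invariants, it is a sum of complete contractions with one $\epsilon$ tensor. The three kinds of factor use $k$, $k+1$ and $k$ derivatives. Because of their symmetries they can share at most $1$, $\min(2,k+1)$ and $2$ indices with $\epsilon$. Now $\epsilon$ needs $d$ indices and at most $d$ derivatives are available, so each factor must supply as many indices as it uses derivatives. This leaves $d\lambda$, $A$, $dA$ and the curvature two-form $R^{ab}$, whose remaining indices close into traces. Hence
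\begin{equation}\label{form}
\An^-=\omega\big(\lambda;\,D\lambda,\,F,\,\tr R^2,\tr R^4,\dots\big)+(\text{terms with a bare }A),
\end{equation}
where all products are wedge products and the total degree is $d$.

The terms with a bare $A$ carry no independent information. Gauge and Weyl transformations commute, so the gauge variation of these terms equals the Weyl variation of the 't~Hooft anomaly, and this fixes them \cite{KZ}. In particular they vanish if $\rho=0$, because the 't~Hooft anomaly is built from $A$, $dA$ and Pontryagin forms and is then Weyl invariant. The object to be determined is $\omega$.

Let $\sigma$ be a first spherical harmonic. On the background of (iii), rotational covariance reduces \eqref{weyl} to $\delta_\sigma\lambda^I=\sigma\hat B^I(\lambda)$, with $\hat B^I=B^I$ unless the dots contribute. Define an antiderivation $\iota$, linear over functions of $\lambda$, by
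\begin{equation}
\iota\,D\lambda^I=\hat B^I,\qquad \iota\,F^\alpha=\rho^\alpha_I\,D\lambda^I,\qquad \iota\,\tr R^{2j}=0 .
\end{equation}
Our main result is the following. \emph{Under assumptions (i)--(iii),
\begin{equation}\label{main}
\omega=\iota\,C ,
\end{equation}
where $C$ is the $G$-invariant polynomial of degree $d+1$ in $D\lambda$, $F$ and $\tr R^{2j}$ defined by the sphere correlators in \eqref{defC} below.}

The coefficients of $C$ are correlators smeared with fixed smooth functions. They are therefore as regular in $\lambda$ as the correlators themselves, also at the zeros of the beta functions. Equation \eqref{main} does not follow from the Wess--Zumino conditions: if $\lambda$ and $A$ do not transform, every $\omega$ is Weyl invariant and hence consistent.

In four dimensions we regard $P$ as a four-form and write
\[
\omega=eP+e_{\alpha\beta}F^\alpha F^\beta+\dots,\qquad
C=D\lambda^I\big(C_IP+C_{I\alpha\beta}F^\alpha F^\beta\big)+\dots,
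\]
omitting terms with more factors of $D\lambda$. Then \eqref{main} contains
\begin{equation}\label{four}
e=\hat B^IC_I,\qquad e_{\alpha\beta}=\hat B^IC_{I\alpha\beta}.
\end{equation}

\section{Derivation of the anomaly formula}\label{s:3}

We realize the sphere as $X\cdot X=1$ in $\mathbb R^{d+1}$ and set $g=g_0+h$, $\lambda=\lambda_0+\phi$. We give \emph{weight} $1$ to $\phi$ and weight $2$ to $A$ and $h$, and denote by $W_n$ the part of $W$ of weight $n$. For a reflection $r\in O(d+1)$ let
\[
W^-[g,A,\lambda]=\tfrac12\big(W[g,A,\lambda]-W[r^*g,r^*A,r^*\lambda]\big).
\]
By (i), $W$ is $SO(d+1)$ invariant, so $W^-$ does not depend on the choice of $r$.

\subsection{A selection rule}\label{s:sel}

We first show that
\begin{equation}\label{sel}
W^-_n=0\qquad\text{for }n\le d .
\end{equation}
Consider a Taylor coefficient with $k$ scalars and $m$ insertions of $A$ or $h$, so that $n=k+2m$. It is a distribution acting on smooth test tensors $\Phi$ on a product of $k+m$ spheres. Since $h$ is symmetric, we can regard $\Phi$ as a function of $k+m$ points and $m$ tangent vectors, linear or quadratic in each vector. Its arguments are thus $n$ vectors of $\mathbb R^{d+1}$.

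By invariance, the distribution takes the same value on $\Phi$ and on its $SO(d+1)$ average $\bar\Phi$. If $n\le d$, any set of arguments lies in a hyperplane and is fixed by some reflection $r'$. Since $rr'$ is a rotation, $r^*\bar\Phi=\bar\Phi$. Therefore $\Phi$ and $r^*\Phi$ have the same average, which proves \eqref{sel}. The argument is about test functions, so it covers contact and semi-local terms.

\subsection{Curvature polynomials}\label{s:curv}

We need two algebraic facts, which we state generally enough to serve in section \ref{s:5}. Let $\theta^a$ be an orthonormal coframe. Consider forms $u$ with zero, one or two vector indices, antisymmetric if two, and with no more indices than their degree. We call $u$ \emph{admissible} if it has no index or if
\begin{equation}\label{adm}
\theta_a\wedge u^{a\cdots}=0 .
\end{equation}
For $R^{ab}$ this is the first Bianchi identity. A \emph{contraction} $Q(u)$ is a linear combination of wedge products of such forms, with all vector indices contracted in pairs.

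The first fact is that \emph{$Q$ is unchanged if we add to the $u$'s admissible terms in which a free index is carried by $\theta^a$}. Indeed, differentiate $Q$ along the straight path joining the two sets of forms. Every term then contains a $\theta^a$ contracted with an admissible form, and vanishes by \eqref{adm}. This is the familiar reason why Pontryagin forms depend only on the Weyl tensor \cite{Avez}. Near the round metric $R^{ab}=\theta^a\wedge\theta^b+O(h)$, so $\tr R^{2j}$ starts at weight $4j$, equal to its degree.

The second fact concerns constant admissible forms on $\mathbb R^{p+1}$, with $\theta^M=dX^M$. Let $\Pi=1-XX^T$ act on their vector indices. Let $b$ be a constant vector, identified with the one-form $b\cdot dX$, and let $\mathbb B$ be the unit ball. \emph{For a contraction $Q$ of degree $p$,
\begin{equation}\label{moment}
\int_{S^p}(b\cdot X)\,Q(\Pi u)=\int_{\mathbb B}b\wedge(\M Q)(u),
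\end{equation}
where $\M$ is an invertible linear map, depending on $p$, that acts only on the pattern of index contractions. Moreover, if $\M Q$ vanishes on all admissible forms, so does $Q$.} The proof is in appendix \ref{a:A}. For instance, $\M\,\tr R^2=\frac57\,\tr R^2$ when $p=4$.

\subsection{Test backgrounds}

Take constant one-forms $v^I$, two-forms $f^\alpha$ and an algebraic curvature tensor $w$ on $\mathbb R^{d+1}$, and restrict to the sphere the fields
\begin{equation}\label{test}
\begin{gathered}
\phi^I=v^I\cdot X,\qquad A^\alpha=\tfrac12f^\alpha_{MN}X^MdX^N,\\
h=-\tfrac13\,w_{MNPQ}X^NX^Q\,dX^MdX^P .
\end{gathered}
\end{equation}
Then $d\phi=v$ and $dA=f$. To find the curvature, add the last expression to the flat metric of $\mathbb R^{d+1}$. The result has linearized curvature $w$, and in polar coordinates it reads $d\varrho^2+\varrho^2g_0+\varrho^4h$. The sphere $\varrho=1$ has induced metric $g=g_0+h$ and second fundamental form $g+h$. With $h^a=h^a{}_b\theta^b$, the Gauss equation gives
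\begin{equation}\label{gauss}
R^{ab}=w^{ab}+\theta^a\wedge\theta^b+\theta^a\wedge h^b-\theta^b\wedge h^a+O(w^2).
\end{equation}
By the first fact of section \ref{s:curv}, the leading term of $\tr R^{2j}$ is obtained by replacing $R$ with $\Pi w$.

Now evaluate $W^-_{d+1}$ on \eqref{test}. The result is a polynomial in $v,f,w$, invariant under rotations and odd under reflections. It thus contains an $\epsilon$ tensor with $d+1$ indices. The factors $v,f,w$ can supply at most $1,2,2$ indices, which are exactly their weights. The counting of section \ref{s:2} shows that the result is a $(d+1)$-form, polynomial in $v^I$, $f^\alpha$ and $\tr w^{2j}$. Since $\M$ (for $p=d$) is invertible, we can define $C$ at $\lambda_0$ by
\begin{equation}\label{defC}
W^-_{d+1}[v,f,w]=\int_{\mathbb B}(\M C)(v,f,w).
\end{equation}

This fixes $C$ uniquely. Its monomials are linearly independent, as one sees by testing them on products of lines, planes and complex projective spaces, whose Pontryagin numbers are independent \cite{MS}. By \eqref{sel}, $W^-_{d+1}$ is the leading term of $W^-$, so $C$ is a tensor on coupling space. It is $G$-invariant because the 't~Hooft anomaly of a constant transformation is the integral of an exact form.

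In four dimensions, \eqref{moment} and \eqref{defC} give
\begin{equation}\label{CI}
C_I=\frac{\int\sigma\,\delta W^-/\delta\lambda^I}{\int\sigma P},\qquad\sigma=b\cdot X .
\end{equation}
Both integrals are taken at second order in $h$, for any $w$ with $b\wedge\tr w^2\neq0$.

\subsection{The Ward identity}\label{s:ward}

Let $\sigma=b\cdot X$ and $\xi=-\nabla\sigma$, with the gradient taken in the round metric, so that $\mathcal L_\xi g_0=2\sigma g_0$. Put $V=\delta_\sigma-\mathcal L_\xi$. Assumptions (i) and (ii) give $VW=\int\sigma\An$. The operator $V$ contains no $\epsilon$ tensor, so reflecting the sources and $b$ together and subtracting yields
\begin{equation}\label{ward}
VW^-=\int\sigma\An^- .
\end{equation}

Let us sort $V$ by weight. The variation $Vh=(2\sigma-\mathcal L_\xi)h$ preserves it. In $V\phi$ every term but the background value contains a fluctuation. The variation $VA$ vanishes on the background and has a single term of weight one. The only part of $V$ that lowers the weight is therefore
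\begin{equation}\label{Vm}
V_{-1}\phi^I=\sigma\hat B^I,\qquad V_{-1}A^\alpha=\sigma\rho^\alpha_I\,d\phi^I,\qquad V_{-1}h=0,
\end{equation}
with coefficients evaluated at $\lambda_0$, and it lowers the weight by one. By \eqref{sel}, the part of \eqref{ward} of weight $d$ is
\begin{equation}\label{wd}
V_{-1}W^-_{d+1}=\Big[\int\sigma\An^-\Big]_d .
\end{equation}

We evaluate both sides on \eqref{test}. In \eqref{form}, each of $D\lambda$, $F$ and $\tr R^{2j}$ starts at a weight equal to its degree. A bare $A$ has degree one and weight two, so it does not contribute. Using \eqref{moment},
\begin{equation}\label{rhs}
\Big[\int\sigma\An^-\Big]_d=\int_{S^d}\sigma\,\omega(v,f,\Pi w)=\int_{\mathbb B}b\wedge(\M\omega)(v,f,w).
\end{equation}

On the left of \eqref{wd}, the variation of $\phi^I$ is the shift $\delta v^I=\hat B^Ib$. The variation of $A^\alpha$ is $\rho^\alpha_I\,b_Mv^I_N\,X^MdX^N$. Its part antisymmetric in $M,N$ is the shift $\delta f^\alpha=\rho_I^\alpha\,b\wedge v^I$. Its symmetric part does not contribute: a symmetric tensor in place of one $f$ supplies only one index to $\epsilon$, leaving at most $d$ in total. The two shifts act on a polynomial as $b\wedge\iota$. Finally, $\iota$ commutes with $\M$, which acts only on the factors $\tr w^{2j}$. Hence
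\begin{equation}\label{lhs}
V_{-1}W^-_{d+1}=\int_{\mathbb B}b\wedge(\M\,\iota C)(v,f,w).
\end{equation}

The integrands in \eqref{rhs} and \eqref{lhs} are constant and $b$ is arbitrary. Thus $\M(\omega-\iota C)$ vanishes for all $v,f,w$, and by the last statement of section \ref{s:curv} so does $\omega-\iota C$. This proves \eqref{main}.

\section{Consequences of the anomaly formula}\label{s:4}

\subsection{Conformal theories and chiral fermions}

For a conformal theory coupled to a metric and to flavor gauge fields no scalar sources are needed, so $\iota=0$. Therefore \emph{in a conformal theory obeying (i)--(iii), in any even dimension, the trace anomaly has no odd part}. This excludes all Pontryagin forms, all abelian and non-abelian Chern forms and their products. If we add exactly marginal couplings, with $B=\rho=0$, it also excludes all odd terms containing $D\lambda$. The theory may be interacting, CP violating or non-unitary. The results of \cite{CL} and \cite{Gomis} correspond to $d=4$ and $d=2$.

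In particular $e=0$ for a Weyl fermion. The heat coefficient $b_4(D^\dagger D)$ used in \cite{BGL}, with $D$ the chiral Dirac operator, does contain $P$. It follows that this coefficient is not the Weyl variation of any functional obeying (i) and (iii). The variation of $\log\det D^\dagger D$ involves instead $b_4(D^\dagger D)+b_4(DD^\dagger)$, in which $P$ cancels, as in \cite{BM}. The trace anomaly thus places no condition on the balance of chiralities.

\subsection{Renormalizable theories in four dimensions}

In a renormalizable theory $e$ depends only on the dimensionless couplings $\lambda^i$. We may therefore evaluate \eqref{four} at zero masses, provided (iii) holds there. The only dimensionful couplings for which $\hat B$ can then be nonzero are the squared scalar masses $M^s$, whose variation contains
\[
\sigma\big(\eta^sR+\zeta^s_i\,D^2\lambda^i\big)+t^s\,\Box\sigma .
\]
Since $\delta_\sigma R=-2\sigma R-6\Box\sigma$, we can set $t^s=0$ beforehand by shifting $M^s$ by $t^sR/6$. Two Weyl transformations must commute on $M^s$, and the coefficient of $\sigma\Box\sigma'-\sigma'\Box\sigma$ gives the known condition $6\eta^s=\zeta^s_iB^i$ \cite{Osborn,Baume}. On the unit sphere $R=12$, so $\hat B^s=2\zeta^s_iB^i$ and
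\begin{equation}\label{ren}
e=B^iC'_i,\qquad C'_i=C_i+2\zeta^s_i\,C_s .
\end{equation}
The same holds for $e_{\alpha\beta}$.

The derivation applies equally to formal series in the loop expansion. Hence \eqref{ren} holds to all orders in any renormalization scheme obeying (i)--(iii), for instance in the standard model with its CKM phase. With $O_i=-\delta W/\delta\lambda^i$, the Pontryagin density enters the trace only through the combination $B^i(O_i+C'_iP)$. It is a mixing of $P$ with the operators that already break scale invariance.

\subsection{A model with a real coefficient}\label{s:model}

Away from fixed points the right side of \eqref{four} need not vanish. Consider a real scalar with action
\begin{equation}
S=\tfrac12\int\!\sqrt g\;\chi\Big(-\Box+\tfrac16R+U\Big)\chi,\qquad U=m^2+\kappa P ,
\end{equation}
and take $m^2$ and $\kappa$ as sources, with $B^{m^2}=-2m^2$ and $B^\kappa=2\kappa$. The kinetic operator is then conformally covariant and the anomaly is its heat coefficient. The part that depends on $U$ is $(\frac12U^2-\frac16\Box U)/16\pi^2$ \cite{Vass}. Adding to $W$ the counterterm
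\begin{equation}\label{ct}
-\frac1{576\pi^2}\int\!\sqrt g\,RU
\end{equation}
removes $\Box U$. The odd part of $U^2$ then gives
\begin{equation}\label{emodel}
e=\frac{\kappa m^2}{16\pi^2}.
\end{equation}
In Lorentzian signature with real $\kappa$, the model is a free field in a real potential, and $e$ is real.

A counterterm $\int\Theta(\lambda)P$ shifts $e$ by $2(\kappa\partial_\kappa-m^2\partial_{m^2})\Theta$. This expression has no Taylor coefficient $\kappa m^2$, so no counterterm smooth at the origin removes \eqref{emodel}. In appendix \ref{a:B} we compute $C_I$ independently, by summing over modes on $S^4$, and find that $B^IC_I$ equals \eqref{emodel}.

\section{Boundaries and defects}\label{s:5}

Consider now a conformal defect or boundary $\Sigma$ of dimension $p$, in a conformal theory of any dimension $d>p$. We make the analogues of (i)--(iii):
\begin{itemize}
\item $W[g,\Sigma]$ is diffeomorphism invariant, so there is no gravitational or normal bundle anomaly.
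\item Its Weyl variation is the bulk anomaly plus a local integral over $\Sigma$ with at most $p$ derivatives.
\item It has a Taylor expansion around the equatorial sphere $S^p\subset S^d\subset\mathbb R^{p+1}\times\mathbb R^{d-p}$.
\end{itemize}
We show that \emph{the defect anomaly has no term that is odd under reversing the orientation of $\Sigma$ at fixed orientation of the normal bundle}.

Let $a,b$ be tangent and $i,j$ normal indices. Integrate by parts until $\sigma$ carries only normal derivatives. In ambient normal coordinates at a point of $\Sigma$, write $\Sigma$ as a graph $y^i(x)$ with $y=dy=0$ at that point. An odd term must supply $p$ indices to $\epsilon^{a_1\dots a_p}$. A factor $y^i_{,a_1\dots a_k}$ uses $k-1$ derivatives and supplies at most one index. A metric coefficient supplies at most two, and a normal derivative of $\sigma$ none. As in section \ref{s:2}, the odd anomaly is therefore $\int_\Sigma\sigma Q$, where $Q$ is a contraction of
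\begin{equation}\label{gens}
K^{ia}=K^{ia}{}_b\,\theta^b,\qquad R^{ab},\qquad R^{ai},\qquad R^{ij}.
\end{equation}
Here $K$ is the second fundamental form and the ambient curvature is pulled back to $\Sigma$. With normal indices treated as labels, all these forms are admissible.

Describe displacements of $S^p$ by $X\mapsto(\sqrt{1-y^2}\,X,\,y(X))$, and give $y$ weight $1$ and $h$ weight $2$. The argument of section \ref{s:sel}, applied to the components of the vectors along $\mathbb R^{p+1}$, shows that the part of $W$ odd under $O(p+1)$ starts at weight $p+1$.

Take $\sigma=b\cdot X$ with $b\in\mathbb R^{p+1}$. Then $\xi$ is tangent to $S^p$, so $V$ preserves the background and does not lower the weight. An odd bulk anomaly would start at weight $d>p$. The odd Ward identity thus says that the part of $\int_\Sigma\sigma Q$ of weight $p$ vanishes.

Choose $y^i=\frac12k^i_{MN}X^MX^N$ with $k^i$ symmetric, and $h$ as in \eqref{test}. At weight one,
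\[
K^i_{ab}=\nabla_a\nabla_by^i+g_{ab}\,y^i=k^i_{ab}-g_{ab}\,y^i ,
\]
while the curvatures at weight two follow from \eqref{gauss}. All terms in which $\theta^a$ carries a free index drop out of $Q$. The part of weight $p$ is thus $Q(\Pi u)$, where $u$ consists of $k^i_{MN}dX^N$ and of $w^{MN},w^{Mi},w^{ij}$ restricted to $\mathbb R^{p+1}$. These are arbitrary admissible forms of the types \eqref{gens}, since the remaining Bianchi identities only determine other components of $w$. By \eqref{moment}, $\M Q$ vanishes on all of them. Hence $Q=0$, as claimed.

For $p=4$, the contractions without a normal $\epsilon$ tensor are
\begin{gather*}
R^{ab}R^{ab},\qquad R^{ai}R^{ai},\qquad R^{ab}K^{ia}K^{ib},\\
R^{ij}R^{ij},\qquad R^{ij}K^{ia}K^{ja},\qquad K^{ia}K^{ib}K^{ja}K^{jb}.
\end{gather*}
Only the first three survive in codimension one. This matches the count of six and three parity-odd central charges in \cite{Chalabi}, and all of them vanish. For the boundary of a four-dimensional theory the excluded term is $K^{ia}R^{ai}$, the extrinsic curvature contracted with the magnetic Weyl tensor. For $p=2$, $d=4$ we recover the result of \cite{Jensen}.

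\section{Discussion and conclusion}

We have shown that the parity-odd trace anomaly is determined by the beta functions and by finitely many integrated correlators on the sphere. It never defines a central charge, in the bulk or along a defect. The reason is that the anomaly enters the Ward identity at a weight where no odd correlator exists. Only the running of the sources can connect it to the next weight, where one does.

Assumption (iii) cannot be dropped. The Liouville-type model of \cite{Nak2} produces $P$ in the trace through a dimensionless scalar coupled linearly to $P$ and to the $Q$-curvature. On the sphere the constant mode of that scalar appears linearly in the action, with nonzero coefficient, so $W$ does not exist. A similar exception for defects is noted in \cite{Jensen}.

Our results concern the Weyl variation of $W$, which is the definition of the anomaly in \cite{BGL}. They do not constrain defect terms that are odd only under reflections of the normal bundle. We have not shown that every $C$ occurs in some theory. Finally, the model of section \ref{s:model} uses a coupling of negative mass dimension, and we have not evaluated $C'_i$ in an interacting renormalizable theory. Equations \eqref{CI} and \eqref{ren} reduce that calculation to a three-point function on $S^4$.

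\appendix

\section{Calculation details: the sphere integral}\label{a:A}

Here we prove \eqref{moment} and the properties of $\M$. On the sphere $\Pi^2=\Pi$, so $Q(\Pi u)$ is obtained from $Q(u)$ by replacing each contracting $\delta_{MN}$ with $\delta_{MN}-X_MX_N$. This replacement defines a form $Q_X$ on all of $\mathbb R^{p+1}$, which is closed by \eqref{adm}. Stokes' theorem gives
\[
\int_{S^p}(b\cdot X)\,Q_X=\int_{\mathbb B}b\wedge Q_X .
\]
Hence \eqref{moment} holds with $\M Q$ the average of $Q_X$ over the ball. The moments needed are
\begin{equation}\label{mom}
\langle X_{M_1}\cdots X_{M_{2j}}\rangle
=\frac{\sum_{\rm pairings}\delta\cdots\delta}{N(N+2)\cdots(N+2j-2)},\qquad N=p+3 .
\end{equation}
Thus $\M$ acts on the linear span of the pairings of the $2s\le p$ vector indices. It commutes with permutations of these indices, so it is well defined on contractions.

The same formula \eqref{mom} gives the moments of a unit vector $Y$ in $\mathbb R^N$. Let us regard a combination of pairings $t$ as a tensor on $\mathbb R^N$. Then, with $\Pi_Y=1-YY^T$,
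\[
\M t=\big\langle\Pi_Y^{\otimes2s}\,t\big\rangle,\qquad
(t,\M t)=\big\langle\|\Pi_Y^{\otimes2s}\,t\|^2\big\rangle .
\]
The tensor $\Pi_Y^{\otimes2s}t$ is the same combination of pairings on the hyperplane $Y^\perp$. Pairings of $2s$ indices are linearly independent in dimension at least $s$, because assigning a different basis vector to each pair isolates one of them. Since $N-1\ge s$, we have $(t,\M t)>0$ for $t\ne0$, and $\M$ is invertible.

Finally, let $\mathcal K$ be the space of contractions of degree $p$ that vanish on all admissible forms. The forms $\Pi u$ restricted to a tangent plane of the sphere are admissible. For $Q\in\mathcal K$ the left side of \eqref{moment} therefore vanishes for all $b$ and $u$, so $\M\mathcal K\subset\mathcal K$. As $\M$ is injective and $\mathcal K$ is finite dimensional, $\M\mathcal K=\mathcal K$. Thus $\M Q\in\mathcal K$ implies $Q\in\mathcal K$.

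\section{Calculation details: the scalar model}\label{a:B}

On the unit $S^4$, of volume $\Omega=8\pi^2/3$, let $U=m^2+u$ with $u$ a first harmonic. Write $\delta W/\delta U=G_0+G_1u+O(u^2)$. The odd part of $W$ at weight five is linear in $\kappa P$, and equals
\[
W^-_5=\int P\,\big(G_0\,\delta\kappa+\kappa\,G_1\,\delta m^2\big).
\]
By \eqref{CI}, $C_\kappa=G_0$ and $C_{m^2}=\kappa G_1$, so that
\begin{equation}\label{BC}
B^IC_I=2\kappa\,(G_0-m^2G_1).
\end{equation}

The kinetic operator $\Delta$ has eigenvalues and multiplicities
\[
E_l=(l+1)(l+2)+m^2,\qquad n_l=\tfrac16(l+1)(l+2)(2l+3).
\]
With a proper time cutoff $\varepsilon$ we have $W=\tr\Psi(\Delta)$, where $\Psi'(E)=-e^{-\varepsilon E}/2E$. First order perturbation theory gives $\Omega G_0=\sum_ln_l\Psi'(E_l)$.

For the second order take $u=X^1$, which connects only adjacent levels. Let $\pi_l$ be the spectral projectors and $t_l=\tr(\pi_lu\,\pi_{l+1}u)$. Rotational symmetry gives $t_l+t_{l-1}=n_l/5$, with $t_{-1}=0$, whence $t_l=(l+1)(l+2)(l+3)/30$. The second order term of $W$ is
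\[
\frac{\Omega G_1}{10}=\sum_lt_l\,\frac{\Psi'(E_{l+1})-\Psi'(E_l)}{E_{l+1}-E_l}
=-\frac1{60}\sum_l(2l+3)\,\Psi'(E_l),
\]
where we used $E_{l+1}-E_l=2(l+2)$ and summed by parts. Combining the two sums,
\[
G_0-m^2G_1=-\frac1{12\,\Omega}\sum_{l\ge0}(2l+3)\,e^{-\varepsilon E_l}
=\frac1{32\pi^2}\Big(m^2+\frac23-\frac1\varepsilon\Big)+O(\varepsilon).
\]
The counterterm proportional to $\int U$ removes $1/\varepsilon$. The logarithmic counterterm, proportional to $\int U^2$, cancels in this combination. The finite counterterm \eqref{ct} adds $-1/48\pi^2$ to $G_0$ and removes the $2/3$. Equation \eqref{BC} then gives $B^IC_I=\kappa m^2/16\pi^2$, in agreement with \eqref{emodel}.

\end{document}
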